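\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[Divergence along sequences with nested spectrums]
{A short proof of everywhere divergence of partial Walsh--Fourier sums
along sequences with nested spectrums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of the theorem of Goginava and Oniani on
functions in $\varphi(L)[0,1)$ whose partial Walsh--Fourier sums are everywhere
unbounded along a prescribed sequence with nested spectrums and unbounded
variation. It rests on one identity for the partial sums of a Riesz product,
which yields a lower bound at every point. The function obtained is in addition
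non-negative.
\end{abstract}

\subjclass[2020]{42C10}
\keywords{Walsh--Fourier series, everywhere divergence, Riesz product}
\maketitle

\section{Definitions and Notation}

Write $n\in\mathbb N_0=\{0,1,\dots\}$ as $n=\sum_{s\ge0}\varepsilon_s(n)2^s$
with $\varepsilon_s(n)\in\{0,1\}$, and put $\varepsilon_{-1}(n)=0$. The
\emph{spectrum} and the \emph{variation} of $n$ are
\[
\Sp(n)=\{s:\varepsilon_s(n)=1\},\qquad
V(n)=\sum_{s\ge0}|\varepsilon_s(n)-\varepsilon_{s-1}(n)|.
\]
Thus $V(n)$ is twice the number of maximal runs of ones among the digits of $n$.

On $[0,1)$ we consider the Rademacher functions
$r_s(x)=(-1)^{\lfloor2^{s+1}x\rfloor}$, the Walsh functions
$w_n=\prod_{s\in\Sp(n)}r_s$ and, for $f\in L[0,1)$, the partial sums
\[
S_n(f)=\sum_{p=0}^{n-1}\widehat f(p)w_p,\qquad \widehat f(p)=\int_0^1fw_p .
\]
We have $w_nw_p=w_{n\oplus p}$, where $\oplus$ is digitwise addition modulo $2$.
The value $S_{2^s}(f)(x)$ is the mean of $f$ over the dyadic interval
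$[(j-1)2^{-s},j2^{-s})$ containing $x$. The measure and the indicator of a set
$E$ are written $|E|$ and $\chi_E$.

Let $\mathcal P_s$ be the algebra of functions that are constant on each dyadic
interval of length $2^{-s}$. It is spanned by the $w_p$ with $p<2^s$. The space
$\mathcal W_s=r_s\mathcal P_s$ is spanned by the $w_p$ with $2^s\le p<2^{s+1}$,
and is preserved under multiplication by members of $\mathcal P_s$. The operator
\[
T_n=\sum_{s\in\Sp(n)}(S_{2^{s+1}}-S_{2^s})
\]
acts on $\mathcal W_s$ as multiplication by $\varepsilon_s(n)$. We shall use the
classical formula (see \cite[Ch.~1]{SWS})
\begin{equation}\label{e:paley}
w_nS_n(f)=T_n(w_nf).
\end{equation}
It holds because $p<n$ exactly when the highest position at which $p$ and $n$
differ lies in $\Sp(n)$, that is, when $2^s\le n\oplus p<2^{s+1}$ for some
$s\in\Sp(n)$.

The following notions come from \cite{GO}. A strictly increasing sequence $(n_k)$
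in $\mathbb N$ has \emph{unbounded variation} if $\sup_kV(n_k)=\infty$, and
\emph{nested spectrums} if
\[
\Sp(n_{k+1})\cap[0,\max\Sp(n_k)]=\Sp(n_k)\qquad(k\in\mathbb N).
\]
For a sequence with both properties, $\varphi_{(n_k)}$ is the piecewise linear
function on $[0,\infty)$ whose graph joins the origin and, in succession, the
points
\[
\bigl(2^{2n_\nu},\,2^{2n_\nu}V(n_\nu)\bigr)\qquad(\nu\in\mathbb N).
\]

Finally, if $\varphi:[0,\infty)\to[0,\infty)$ is non-decreasing, then
$f\in\varphi(L)[0,1)$ means that $f$ is measurable and
$\int_0^1\varphi(|f|)<\infty$.

\section{Results}

For the trigonometric system, Kolmogoroff's example of everywhere divergence
\cite{Kol} has a counterpart along every increasing sequence of indices. Gosselin
\cite{Gos} obtained divergence almost everywhere and Totik \cite{Tot} everywhere.
Konyagin \cite{K05} placed the function in any class $\varphi(L)$ with
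$\varphi(u)=o(u\log\log u)$.

Divergent Walsh--Fourier series were found by Stein \cite{St} and Schipp
\cite{Sch}; see Moon \cite{Moon} for classes close to $L\log^+\log^+L$. In the
Walsh case the choice of indices matters. The sums $S_{n_k}(f)$ converge almost
everywhere for all integrable $f$ when $V(n_k)$ is bounded, and also for certain
sequences of unbounded variation \cite{K93}. Konyagin \cite{K06} asked for a
description of all sequences with this property. In the direction of divergence,
Goginava and Oniani proved the following.

\begin{theorem}[{\cite[Theorem 2.1]{GO}}]\label{t:1}
For each sequence $(n_k)$ with nested spectrums and unbounded variation, some
$f\in L[0,1)$ satisfies $\sup_k|S_{n_k}(f)(x)|=\infty$ at all points
$x\in[0,1)$.
\end{theorem}

Konyagin's problem has recently been solved by Weisz, Xie and Yang \cite{WXY}.
For every sequence violating their criterion they obtain an integrable function
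with everywhere unbounded sums \cite[Theorem 3.6]{WXY}, which gives another proof
of Theorem \ref{t:1}. They also obtain a non-negative integrable function with
almost everywhere unbounded sums \cite[Corollary 3.5]{WXY}. These two statements
cover more sequences than we do, but concern only the class $L[0,1)$.

The main theorem of Goginava and Oniani \cite[Theorem 2.6]{GO} sharpens Theorem
\ref{t:1} by specifying classes $\varphi(L)$ in which $f$ can be found. We prove
it in the following form.

\begin{theorem}\label{t:2}
Suppose that $(n_k)$ has nested spectrums and unbounded variation, and that
$\varphi:[0,\infty)\to[0,\infty)$ is non-decreasing with
$\varphi(u)=o(\varphi_{(n_k)}(u))$ as $u\to\infty$. Then there is a non-negative
function $f\in L[0,1)\cap\varphi(L)[0,1)$ for which
\[
\sup_{k\in\mathbb N}|S_{n_k}(f)(x)|=\infty\qquad\text{at every }x\in[0,1).
\]
\end{theorem}

\begin{remark}
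Theorem \ref{t:1} is the case $\varphi=0$. The statement in \cite{GO} does not
assert that $f\ge0$, and it assumes $\liminf_{u\to\infty}\varphi(u)/u>0$, which
serves to ensure $\varphi(L)\subset L$.
\end{remark}

\begin{remark}
For the lacunary sequence $n_k=1+4+\dots+4^k$ the growth condition reads
$\varphi(u)=o(u\log\log u)$; see \cite{GO}. Convergence along lacunary sequences
in classes slightly smaller than $L\log^+\log^+L$ was proved by Do and Lacey
\cite{DL} and Di Plinio \cite{DP}.
\end{remark}

As in \cite{GO}, we use a Riesz product built from the signs of translated
Dirichlet kernels. This construction goes back to Schipp \cite{Sch} (see
\cite[pp.~295--301]{SWS}). In \cite{GO} it gives a large \emph{difference} of two
partial sums. The frequencies are then chosen inductively, from two families, so
that the index of a large sum belongs to $(n_k)$. The resulting bound holds on a
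quarter of each dyadic interval of a given length and leads to divergence almost
everywhere. The remaining null set requires a second function, taken from the
theory of sets of divergence in $L^2$. Membership in $\varphi(L)$ is obtained
from three lemmas on convex functions and duality in Orlicz spaces.

None of these steps is needed here. We take consecutive terms of $(n_k)$ as the
frequencies and compute a \emph{single} partial sum exactly. By nestedness the
unwanted terms telescope to a partial Riesz product, which is non-negative and can
be discarded at every point. This is identity \eqref{e:key}, the new point of the
proof. Moreover, the product is a multiple of an indicator, so the monotonicity of
$\varphi$ suffices to estimate $\int\varphi(f)$.

The other ingredients are known. Lemma \ref{l:1} is a form of the classical lower
bound for the Lebesgue constants \cite[p.~34]{SWS}. Formula \eqref{e:paley} is
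applied to a product that absorbs the factor $w_n$ in, for instance,
\cite[proof of Theorem 1(b)]{GM}. The polynomials are added up by the usual
gliding hump method; compare \cite[Section 3]{Gog}.

\section{Auxiliary propositions}

\begin{lemma}\label{l:1}
Let $1\le n<2^N$ and let $\Delta$ be a dyadic interval of length $2^{-N}$. There
is a function $g\in\mathcal P_N$ with values $\pm1$ such that $g=1$ and
$T_n(g)\ge V(n)/4$ on $\Delta$.
\end{lemma}

\begin{proof}
Write $\varepsilon_s=\varepsilon_s(n)$. For $0\le s\le N$ let $I_s$ be the dyadic
interval of length $2^{-s}$ containing $\Delta$, and put $I_{N+1}=\varnothing$.
For $x\in\Delta$ and any integrable $g$,
\[
T_n(g)(x)=\int_0^1Kg,\qquad\text{where}\quad
K=\sum_{s=0}^{N-1}\varepsilon_s\bigl(2^{s+1}\chi_{I_{s+1}}-2^s\chi_{I_s}\bigr).
\]
For $0\le s\le N$ the set $I_s\setminus I_{s+1}$ has measure at least $2^{-s-1}$,
and on it $K=\sum_{t<s}\varepsilon_t2^t-\varepsilon_s2^s$. This number is at least
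$2^{s-1}$ if $(\varepsilon_{s-1},\varepsilon_s)=(1,0)$, and at most $-2^{s-1}$ if
$(\varepsilon_{s-1},\varepsilon_s)=(0,1)$. Hence $\int_0^1|K|\ge V(n)/4$. Also,
$K=n>0$ on $\Delta$. Take $g=1$ where $K\ge0$ and $g=-1$ elsewhere.
\end{proof}

\begin{lemma}\label{l:2}
Let $(n_k)$ have nested spectrums, let $\nu\in\mathbb N$, and put
$q_\nu=2^{\max\Sp(n_\nu)+1}$. There is a set $E_\nu\subset[0,1)$ of measure
$2^{-q_\nu}$ such that $P_\nu=2^{q_\nu}\chi_{E_\nu}$ has the following properties:
\begin{enumerate}
\item[(a)] $S_{n_k}(P_\nu)=1$ for $k\le\nu$, and $S_{n_k}(P_\nu)=P_\nu$ for
$k>\nu+q_\nu$;
\item[(b)] for each $x\in[0,1)$ there is a $k$ with $\nu<k\le\nu+q_\nu$ and
\[
|S_{n_k}(P_\nu)(x)|\ge V(n_\nu)/4-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\max\Sp(n_\nu)+1$ and $q=q_\nu=2^N$. Let $\Delta_1,\dots,\Delta_q$ be the
dyadic intervals of length $2^{-N}$, and let $g_j$ be given by Lemma \ref{l:1} for
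$n_\nu$ and $\Delta_j$. Write $m_j=n_{\nu+j}$ and $t_j=\max\Sp(m_j)$, so that
$N\le t_1<t_2<\cdots$. Define
\[
Q_0=1,\qquad Q_j=\prod_{l=1}^j(1+g_lw_{m_l})\quad(1\le j\le q),\qquad P_\nu=Q_q.
\]
Each factor equals $0$ or $2$. Therefore $Q_j\ge0$ and $P_\nu=2^q\chi_{E_\nu}$,
where
\[
E_\nu=\{x:w_{m_j}(x)=g_j(x)\text{ for }j=1,\dots,q\}.
\]
Since $Q_{l-1}g_l\in\mathcal P_{t_l}$, we have
\begin{equation}\label{e:blocks}
P_\nu=1+\sum_{l=1}^q(Q_l-Q_{l-1}),\qquad
Q_l-Q_{l-1}=Q_{l-1}g_lw_{m_l}\in\mathcal W_{t_l}.
\end{equation}
Thus $\int_0^1P_\nu=1$, that is, $|E_\nu|=2^{-q}$. Property (a) follows as well,
because $n_\nu<2^{t_1}$ and $2^{t_q+1}\le n_{\nu+q+1}$.

Fix $j\in\{1,\dots,q\}$. As $w_{m_j}=g_j$ on $E_\nu$, \eqref{e:blocks} gives
\[
w_{m_j}P_\nu=g_jP_\nu=g_j+\sum_{l=1}^qg_j(Q_l-Q_{l-1}).
\]
Apply $T_{m_j}$. The lowest $N$ digits of $m_j$ are those of $n_\nu$, so
$T_{m_j}(g_j)=T_{n_\nu}(g_j)$. The $l$-th term of the sum lies in
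$\mathcal W_{t_l}$, and by nestedness $t_l\in\Sp(m_j)$ exactly when $l\le j$. Hence
the first $j$ terms are kept and the others are annihilated. By \eqref{e:paley},
\begin{equation}\label{e:key}
w_{m_j}S_{m_j}(P_\nu)=T_{n_\nu}(g_j)+g_j(Q_j-1).
\end{equation}
On $\Delta_j$ we have $g_j=1$ and $Q_j\ge0$, so the right-hand side is at least
$V(n_\nu)/4-1$ there. The intervals $\Delta_j$ cover $[0,1)$, and (b) follows.
\end{proof}

\section{Proof of Theorem \ref{t:2}}

Adding higher digits to a number cannot reduce its number of runs of ones. So
$V(n_\nu)$ is non-decreasing and tends to infinity. It follows that
\begin{equation}\label{e:phi}
\varphi_{(n_k)}(u)\le V(n_\nu)u\qquad(0\le u\le2^{2n_\nu}),
\end{equation}
since this holds at $0,2^{2n_1},\dots,2^{2n_\nu}$ and both sides are linear between
these points. Note also that $V(n_\nu)\le\max\Sp(n_\nu)+2\le q_\nu\le2n_\nu$.

For a fixed $A>0$ put $c=A/V(n_\nu)$ and $h=2^{q_\nu}c$, so that
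$cP_\nu=h\chi_{E_\nu}$ in the notation of Lemma \ref{l:2}. Then
\begin{equation}\label{e:limits}
c\to0,\qquad h\to\infty,\qquad\varphi(2h)|E_\nu|\to0\qquad(\nu\to\infty).
\end{equation}
The first relation is clear, and the second follows from $h\ge A2^{q_\nu}/q_\nu$.
Once $c\le1/2$ we have $2h\le2^{2n_\nu}$, and \eqref{e:phi} gives
$\varphi_{(n_k)}(2h)|E_\nu|\le2A$. Since $\varphi=o(\varphi_{(n_k)})$, the third
relation follows.

We now choose indices $\nu(i)$, with the corresponding numbers $c_i$ and $h_i$, by
induction. At step $i\ge1$ put $H_i=\sum_{l<i}h_l$ and use \eqref{e:limits} with
$A=4(H_i+i+1)$. For a sufficiently large $\nu(i)$ we get
\begin{gather}
c_iV(n_{\nu(i)})/4=H_i+i+1,\qquad c_i\le2^{-i},\label{e:c}\\
h_i\ge H_i,\qquad\varphi(2h_i)|E_{\nu(i)}|\le2^{-i},\label{e:h}\\
\nu(i)>\nu(l)+q_{\nu(l)}\qquad(l<i).\label{e:gap}
\end{gather}
Let
\[
f=\sum_{i=1}^\infty c_iP_{\nu(i)}=\sum_{i=1}^\infty h_i\chi_{E_{\nu(i)}}.
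\]
The terms are non-negative, and the series converges in $L[0,1)$ because
$\sum_ic_i\le1$. Since $\sum_i|E_{\nu(i)}|<\infty$, the points lying in infinitely
many of the sets $E_{\nu(i)}$ form a null set. We put $f=0$ on this set, which does
not affect the partial sums.

If $E_{\nu(i)}$ is the last of these sets containing $x$, then
$f(x)\le H_i+h_i\le2h_i$. Hence, by \eqref{e:h},
\[
\int_0^1\varphi(f)\le\varphi(0)+\sum_{i=1}^\infty\varphi(2h_i)|E_{\nu(i)}|
\le\varphi(0)+1,
\]
and $f\in\varphi(L)[0,1)$.

Finally, let $x\in[0,1)$ and $i\in\mathbb N$. Take $k$ from Lemma \ref{l:2}(b) with
$\nu=\nu(i)$. The functional $S_{n_k}(\cdot)(x)$ is continuous on $L[0,1)$, so Lemma
\ref{l:2}(a) and \eqref{e:gap} give
\[
S_{n_k}(f)(x)=\sum_{l<i}h_l\chi_{E_{\nu(l)}}(x)+c_iS_{n_k}(P_{\nu(i)})(x)
+\sum_{l>i}c_l .
\]
By \eqref{e:c},
\[
|S_{n_k}(f)(x)|\ge c_iV(n_{\nu(i)})/4-H_i-\sum_{l\ge i}c_l\ge i.
\]
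As $x$ and $i$ were arbitrary, the proof is complete. \qed

\end{document}
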